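\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\subjclass[2020]{Primary 46L07; Secondary 46L30, 47A20}

\begin{document}
\title{Boundary representations and lexicographic maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an operator system that generates a unital $C^*$-algebra $A$.
An irreducible representation of $A$ is a boundary representation for $S$
if no other completely positive map on $A$ agrees with it on $S$.
Arveson proved for separable $S$, and Davidson and Kennedy for arbitrary
$S$, that these representations determine the norm of every matrix
over $S$.

We give a short proof of the general theorem. List the products $w$ of
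elements of $S$, shorter ones first, and maximize the numbers $\rho(w^*w)$
one after another over the states $\rho$ of $A$. The outcome is a pure
state, and the Pythagorean theorem shows that its GNS representation is a
boundary representation. Separability plays no role.
\end{abstract}

\maketitle

\section{Introduction}\label{S:in}

Throughout, $A$ is a unital $C^*$-algebra and $S\subseteq A$ is an
\emph{operator system} generating it: a linear subspace with
$\mathbf 1\in S=S^*$ and $A=C^*(S)$. Representations are unital, and UCP
stands for unital completely positive. A representation
$\pi:A\to\mathcal B(H)$ has the \emph{unique extension property} if $\pi$
is the only completely positive map $A\to\mathcal B(H)$ that agrees with
$\pi$ on $S$. If it is also irreducible, it is a \emph{boundary
representation} for $S$. One says that $S$ has \emph{sufficiently many}
boundary representations if
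\begin{equation}\label{inEq1}
\|(a_{ij})\|=\sup_\pi\|(\pi(a_{ij}))\|,
\qquad (a_{ij})\in M_n(S),\quad n\geq1,
\end{equation}
where $\pi$ runs over the boundary representations.

The question whether \eqref{inEq1} always holds goes back to \cite{Arv69},
where it was shown to imply the existence of what is now called the
$C^*$-envelope. Hamana \cite{Ham} obtained the envelope by other means.
Dritschel and McCullough \cite{DM} later dilated every UCP map of $S$ to a
maximal one; maximality is equivalent to the unique extension property, by
an argument originating with Muhly and Solel \cite{MS}. What remained was
to achieve irreducibility. Arveson \cite[Theorem 7.1]{Arv08} did this for
separable $S$, using direct integrals and measurable selection, and Kleski
\cite{Kle} showed that the supremum in \eqref{inEq1} is then attained.

Davidson and Kennedy removed the separability hypothesis, and have given
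two proofs. The first \cite{DK15} enlarges a pure UCP map one dimension at
a time, shows that purity can be retained at each step, and reaches a
maximal map after a sequence of transfinite inductions. The other, their
second proof of \cite[Theorem 6.2.2]{DK25}, is the simplest we know of and
the closest to ours. It takes a minimal closed face of UCP extensions that
is hereditary for the dilation order, and shows that this face is a single
point. That argument is short, but it draws on their noncommutative
Choquet theory: convex noncommutative functions and the fact that they
separate UCP maps, the comparison of the order they define with the
dilation order, and the description of the maximal elements.

Here we show that this theory can be replaced by one elementary
observation, Proposition \ref{woProp1}: when the GNS representation of a
state $\rho$ lacks the unique extension property, some other state makes
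the list of numbers $\rho(w^*w)$, indexed by the products $w$ of elements
of $S$, lexicographically larger. A lexicographically largest list is
attained at a pure state, so irreducibility and the unique extension
property are obtained together. This yields \eqref{inEq1} for every
operator system, with the supremum attained (Theorem \ref{xbThm1}). The
proof occupies Sections \ref{S:lx}--\ref{S:xb}. Section \ref{S:ps}, which
it does not need, applies the same argument to pure states of $S$ and to
dilations.

Besides the well-ordering principle and the basic facts about states and
the GNS construction, the proof uses two theorems. One is the
Krein--Milman theorem, that a nonempty compact convex subset of a Hausdorff
locally convex space has an extreme point. The other is Stinespring's
theorem \cite{Sti}, that every UCP map $\psi:A\to\mathcal B(H)$ has the
form $\psi(x)=P_H\sigma(x)\restriction_H$, where $\sigma$ is a
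representation of $A$ on a Hilbert space containing $H$ and $P_H$ is the
projection onto $H$.

\begin{rem}[Sources of the ideas]
Detecting a nontrivial dilation by the growth of the norm of one vector is
the method of \cite[Section 2]{Arv08}, which builds on \cite{DM} and on an
observation of Ozawa. The strategy of shrinking closed faces until a pure
maximal element remains is that of \cite{DK25}. Lemma \ref{lxLem1} is a
classical device of convexity theory. The passage from $S$ to $M_n(S)$ is
Kleski's, as recorded in \cite[Theorem 3.1]{DK15}, and rests on the easy
half of a theorem of Hopenwasser \cite{Hop}. We prove what we use of all
this. Our contribution is the choice of the functions $\rho(w^*w)$ and of
the order in which they are maximized, which we have not found in the
literature.
\end{rem}

\section{Lexicographic maxima}\label{S:lx}

This section contains the one fact about convex sets that we need. Let $F$
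be a nonempty compact convex subset of a Hausdorff locally convex space,
and let $\{f_i:i\in I\}$ be continuous affine real functions on $F$,
indexed by a well-ordered set. For $\rho,\tau\in F$, write $\rho\prec\tau$
if there is an $i\in I$ such that
$$
f_i(\rho)<f_i(\tau)\qquad\text{and}\qquad
f_j(\rho)=f_j(\tau)\quad\text{for all } j<i.
$$
Call $\rho$ a \emph{lexicographic maximum} of $F$ if there is no
$\tau\in F$ with $\rho\prec\tau$.

\begin{lem}\label{lxLem1}
Some extreme point of $F$ is a lexicographic maximum of $F$.
\end{lem}

\begin{proof}
Recursively, put $E_i=F\cap\bigcap_{j<i}F_j$ and let $F_i$ be the set of
points of $E_i$ at which $f_i\restriction_{E_i}$ is largest. The nonempty
closed faces of $F$ are stable under intersections of chains, by
compactness, and under passage to the set where a continuous affine
function is largest. Hence the $F_i$ form a decreasing chain of nonempty
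closed faces, and $\bigcap_iF_i$ is a nonempty closed face. Let $\rho$ be
an extreme point of this face; it is then an extreme point of $F$.

Suppose that $\tau\in F$ and $f_j(\tau)=f_j(\rho)$ for all $j<i$. Since
$\rho$ lies in every $F_j$, induction on $j$ gives $\tau\in F_j$ for all
$j<i$. So $\tau\in E_i$, and $f_i(\tau)\leq f_i(\rho)$ because
$\rho\in F_i$.
\end{proof}

\section{Words and the unique extension property}\label{S:wo}

We now choose the functions to be maximized. A \emph{word} is an element
of $A$ of the form $s_1s_2\cdots s_k$ with $s_1,\dots,s_k\in S$. Its
\emph{length} is the least possible $k$, the word $\mathbf 1$ having
length $0$. Since $S$ is self-adjoint and generates $A$, the set $W$ of
words has dense linear span in $A$.

\begin{defn}
A well-ordering of $W$ is \emph{admissible} if every word
$w\neq\mathbf 1$ can be written $w=sv$ with $s\in S$, $v\in W$ and $v<w$.
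\end{defn}

To obtain one, well-order the words of each length in any way, and let
shorter words precede longer ones. Given an admissible ordering, we apply
the terminology of Section \ref{S:lx} to the weak$^*$-compact convex set of
states of $A$ and the functions
$$
f_w(\rho)=\rho(w^*w),\qquad w\in W.
$$

\begin{prop}\label{woProp1}
Fix an admissible ordering. If the GNS representation of a state $\rho$ of
$A$ does not have the unique extension property, then $\rho\prec\tau$ for
some state $\tau$ of $A$ that agrees with $\rho$ on $S$.
\end{prop}

\begin{proof}
Write $\rho(x)=\langle\pi(x)\xi,\xi\rangle$, where $\pi$ acts on $H$ with
cyclic unit vector $\xi$. Let $\psi\neq\pi$ be a completely positive map
$A\to\mathcal B(H)$ that agrees with $\pi$ on $S$. It is unital, so
$\psi(x)=P_H\sigma(x)\restriction_H$ for a representation $\sigma$ on a
space containing $H$. The state
$\tau(x)=\langle\sigma(x)\xi,\xi\rangle=\langle\psi(x)\xi,\xi\rangle$
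agrees with $\rho$ on $S$.

If $\sigma(y)\xi=\pi(y)\xi$ held for every word $y$, it would hold for
every $y\in A$. We would then have
\begin{equation}\label{woEq1}
\psi(x)\pi(y)\xi=P_H\sigma(x)\sigma(y)\xi=P_H\sigma(xy)\xi
=\pi(x)\pi(y)\xi,\qquad x,y\in A,
\end{equation}
and so $\psi=\pi$, since $\xi$ is cyclic. Hence there is a first word $w$
with $\sigma(w)\xi\neq\pi(w)\xi$. For the words $v<w$,
$$
\tau(v^*v)=\|\sigma(v)\xi\|^2=\|\pi(v)\xi\|^2=\rho(v^*v).
$$
As $w\neq\mathbf 1$, we can write $w=sv$ with $s\in S$ and $v<w$, and then
\begin{equation}\label{woEq2}
P_H\sigma(w)\xi=P_H\sigma(s)\pi(v)\xi=\psi(s)\pi(v)\xi=\pi(w)\xi.
\end{equation}
By the Pythagorean theorem,
\begin{equation}\label{woEq3}
\|\sigma(w)\xi\|^2=\|\pi(w)\xi\|^2+\|\sigma(w)\xi-\pi(w)\xi\|^2
>\|\pi(w)\xi\|^2.
\end{equation}
Thus $\tau(w^*w)>\rho(w^*w)$, and $\rho\prec\tau$.
\end{proof}

\section{Sufficiency of boundary representations}\label{S:xb}

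It remains to put the element whose norm we want at the head of the list.

\begin{thm}\label{xbThm1}
Let $S\subseteq A=C^*(S)$ be any operator system. For every $n\geq1$ and
every $a=(a_{ij})\in M_n(S)$ there is a boundary representation $\pi$ for
$S$ with $\|(\pi(a_{ij}))\|=\|a\|$. In particular, \eqref{inEq1} holds.
\end{thm}

\begin{proof}
Suppose first that $n=1$. Choose an admissible ordering in which no word
other than $\mathbf 1$ precedes $a$. By Lemma \ref{lxLem1}, some pure state
$\rho$ is a lexicographic maximum of the state space of $A$. Its GNS
representation $\pi$ is irreducible because $\rho$ is pure, and has the
unique extension property by Proposition \ref{woProp1}. All states agree
at $\mathbf 1$, so $\rho$ maximizes $\tau(a^*a)$ over all states $\tau$.
Therefore
$$
\|a\|^2=\rho(a^*a)\leq\|\pi(a)\|^2\leq\|a\|^2.
$$

For general $n$, apply this case to the operator system $M_n(S)$, which
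generates $M_n(A)=A\otimes M_n$. We obtain a boundary representation
$\sigma$ for $M_n(S)$ with $\|\sigma(a)\|=\|a\|$. Like every representation
of $A\otimes M_n$, it is unitarily equivalent to $\pi\otimes\mathrm{id}_n$
for a representation $\pi$ of $A$: take $\pi(x)$ to be the restriction of
$\sigma(x\otimes e_{11})$ to the range of
$\sigma(\mathbf 1\otimes e_{11})$, and use the unitary
$(\xi_i)\mapsto\sum_i\sigma(\mathbf 1\otimes e_{i1})\xi_i$. Thus
$\|(\pi(a_{ij}))\|=\|a\|$, and $\pi$ is irreducible because
$\pi\otimes\mathrm{id}_n$ is. If a completely positive map $\psi$ agrees
with $\pi$ on $S$, then $\psi\otimes\mathrm{id}_n$ is completely positive
and agrees with $\pi\otimes\mathrm{id}_n$ on $M_n(S)$, hence everywhere.
So $\psi=\pi$, and $\pi$ is a boundary representation for $S$.
\end{proof}

\section{Pure states and pure maps of $S$}\label{S:ps}

In this section we recover the other existence theorems of the subject by
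changing the convex set $F$. The first is \cite[Theorem 8.2]{Arv08} for
separable $S$, and follows from \cite[Theorem 2.4]{DK15} in general.

\begin{thm}\label{psThm1}
Every extreme point $\phi$ of the state space of $S$ extends to a pure
state of $A$ whose GNS representation is a boundary representation for $S$.
\end{thm}

\begin{proof}
The set $F$ of states of $A$ that extend $\phi$ is nonempty by the
Hahn--Banach theorem, and it is a closed face of the state space because
$\phi$ is extreme. Fix an admissible ordering. Lemma \ref{lxLem1} gives a
lexicographic maximum $\rho$ of $F$ that is extreme in $F$, hence pure.
Every state that agrees with $\rho$ on $S$ lies in $F$, so by Proposition
\ref{woProp1} the GNS representation of $\rho$ has the unique extension
property.
\end{proof}

A UCP map $\phi$ of $S$ is \emph{pure} if, whenever it is the sum of two
completely positive maps, both are scalar multiples of $\phi$. The two
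assertions below are the dilation theorems of Dritschel and McCullough
\cite{DM} and of Davidson and Kennedy \cite[Theorem 2.4]{DK15}. Here, and
only here, we use two further standard facts \cite[Chapter 7]{Pau}: every
UCP map $S\to\mathcal B(H_0)$ has a UCP extension to $A$ (Arveson's
extension theorem), and the UCP maps $A\to\mathcal B(H_0)$ form a compact
set in the point-weak$^*$ topology.

\begin{thm}\label{psThm2}
For every UCP map $\phi:S\to\mathcal B(H_0)$ there is a representation
$\pi$ of $A$ on a Hilbert space $H\supseteq H_0$ that has the unique
extension property and satisfies
$\phi(s)=P_{H_0}\pi(s)\restriction_{H_0}$ for $s\in S$. If $\phi$ is pure,
$\pi$ can be chosen to be a boundary representation.
\end{thm}

\begin{proof}
Let $F$ be the nonempty compact convex set of UCP extensions of $\phi$ to
$A$. Fix an admissible ordering, and well-order $W\times H_0$ so that
$(v,\eta)<(w,\xi)$ whenever $v<w$. Let $\Phi\in F$ be an extreme
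lexicographic maximum for the functions
$f_{w,\xi}(\Psi)=\langle\Psi(w^*w)\xi,\xi\rangle$. Let $\pi$ be its minimal
Stinespring representation, acting on the closed span $H$ of $\pi(A)H_0$.

Suppose that $\psi=P_H\sigma(\cdot)\restriction_H$ agrees with $\pi$ on
$S$, where $\sigma$ is a representation. Then
$\Psi=P_{H_0}\sigma(\cdot)\restriction_{H_0}$ belongs to $F$, and
$$
f_{w,\xi}(\Phi)=\|\pi(w)\xi\|^2,\qquad
f_{w,\xi}(\Psi)=\|\sigma(w)\xi\|^2.
$$
If $\sigma(w)\xi\neq\pi(w)\xi$ for some pair $(w,\xi)$, then \eqref{woEq2}
and \eqref{woEq3}, applied to the first such pair, give $\Phi\prec\Psi$,
which is impossible. So \eqref{woEq1} holds for all $\xi\in H_0$, and
$\psi=\pi$.

Now let $\phi$ be pure and let $Q$ be a projection commuting with $\pi(A)$.
Both $\Phi_1=P_{H_0}Q\pi(\cdot)\restriction_{H_0}$ and $\Phi_2=\Phi-\Phi_1$
are completely positive, so they restrict to $t\phi$ and $(1-t)\phi$ for
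some $t\in[0,1]$. It follows that $\Phi_1=t\Phi$. Indeed, if $0<t<1$ then
$\Phi_1/t$ and $\Phi_2/(1-t)$ lie in $F$, and $\Phi$ is extreme; if $t$ is
$0$ or $1$, one of the two maps vanishes at $\mathbf 1$ and so is zero.
For $x,y\in A$ and $\xi,\eta\in H_0$ we now have
$$
\langle Q\pi(x)\xi,\pi(y)\eta\rangle=\langle\Phi_1(y^*x)\xi,\eta\rangle
=t\langle\pi(x)\xi,\pi(y)\eta\rangle.
$$
Hence $Q$ is a scalar, and $\pi$ is irreducible.
\end{proof}

\section{Concluding remarks}\label{S:cr}

\begin{rem}[The role of the ordering]
An arbitrary extreme point of $F$ would not do in the proof of Theorem
\ref{psThm1}. Davidson and Hartz \cite{DH} give an example, with $A$ the
$C^*$-envelope of $S$, in which $F$ is an interval and only one endpoint
yields a boundary representation. Nor does a dilation increase all of the
numbers $\rho(w^*w)$. Let
$S=\operatorname{span}\{1,t\}\subseteq C[0,1]$, let $\rho$ be evaluation at
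$1/2$, and let $\tau$ be the average of the evaluations at $0$ and $1$.
These states are related as in the proof of Proposition \ref{woProp1}, yet
the word $w=t(1-t)$ has $\tau(w^*w)=0<\rho(w^*w)$. Only the first number to
change is certain to increase. Because that suffices, we have no need of a
separating family of functions that are each monotone under dilation, which
is what the convex noncommutative functions supply in \cite{DK25}.
\end{rem}

\begin{rem}[Uniqueness of the maximum]
In \cite[Section 9]{Arv08} Arveson asked for a more direct construction of
boundary representations. In ours, the only choice is that of the ordering.
Indeed, $\rho((t_1\cdots t_k)^*s_1\cdots s_k)$ is sesquilinear in each pair
$(s_i,t_i)\in S\times S$, so polarizing one pair at a time expresses it in
terms of the numbers $\rho(w^*w)$. Taking every $t_i=\mathbf 1$, we see
that these numbers determine $\rho$. Each admissible ordering therefore has
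exactly one lexicographically maximal state, and so singles out one
boundary representation.
\end{rem}

\begin{rem}[Separable systems]
When $S$ is separable, the recursion in Lemma \ref{lxLem1} can be an
ordinary one. Choose a sequence $s_1=a,s_2,s_3,\dots$ with dense span in
$S$. List $\mathbf 1$, and then the products $s_{i_1}\cdots s_{i_k}$ in
order of increasing $i_1+\cdots+i_k$, omitting repetitions. This is a
sequence with dense span in $A$ in which each term after the first is an
element of $S$ times an earlier term, and in which only $\mathbf 1$ can
precede $a$. No other property of the ordered set $W$ was used in proving
Theorem \ref{xbThm1}.
\end{rem}

\begin{thebibliography}{Ham79}

\bibitem[Arv69]{Arv69}
W.~Arveson, \emph{Subalgebras of $C^*$-algebras},
Acta Math. \textbf{123} (1969), 141--224.

\bibitem[Arv08]{Arv08}
W.~Arveson, \emph{The noncommutative Choquet boundary},
J. Amer. Math. Soc. \textbf{21} (2008), 1065--1084.

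\bibitem[DH23]{DH}
K.~R. Davidson and M.~Hartz, \emph{On boundary representations},
arXiv:2308.04919.

\bibitem[DK15]{DK15}
K.~R. Davidson and M.~Kennedy, \emph{The Choquet boundary of an operator
system}, Duke Math. J. \textbf{164} (2015), 2989--3004.

\bibitem[DK25]{DK25}
K.~R. Davidson and M.~Kennedy, \emph{Noncommutative Choquet theory},
Mem. Amer. Math. Soc. \textbf{316} (2025). Numbering as in
arXiv:1905.08436.

\bibitem[DM05]{DM}
M.~A. Dritschel and S.~A. McCullough, \emph{Boundary representations for
families of representations of operator algebras and spaces},
J. Operator Theory \textbf{53} (2005), 159--167.

\bibitem[Ham79]{Ham}
M.~Hamana, \emph{Injective envelopes of operator systems},
Publ. Res. Inst. Math. Sci. \textbf{15} (1979), 773--785.

\bibitem[Hop73]{Hop}
A.~Hopenwasser, \emph{Boundary representations on $C^*$-algebras with
matrix units}, Trans. Amer. Math. Soc. \textbf{177} (1973), 483--490.

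\bibitem[Kle14]{Kle}
C.~Kleski, \emph{Boundary representations and pure completely positive
maps}, J. Operator Theory \textbf{71} (2014), 45--62.

\bibitem[MS98]{MS}
P.~S. Muhly and B.~Solel, \emph{An algebraic characterization of boundary
representations}, Oper. Theory Adv. Appl. \textbf{104}, Birkh\"auser,
Basel, 1998, 189--196.

\bibitem[Pau02]{Pau}
V.~Paulsen, \emph{Completely bounded maps and operator algebras},
Cambridge University Press, Cambridge, 2002.

\bibitem[Sti55]{Sti}
W.~F. Stinespring, \emph{Positive functions on $C^*$-algebras},
Proc. Amer. Math. Soc. \textbf{6} (1955), 211--216.

\end{thebibliography}
\end{document}
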